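\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Trig}{\operatorname{Trig}}

\begin{document}
\title[A short proof of normality on the unit circle]
{A short proof of normality for Angelesco and AT systems on the unit circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kozhan and Vaktn\"as proved that Angelesco and AT systems on the unit circle are normal for Laurent multiple orthogonality, by writing the moment determinants as multiple integrals. We deduce both theorems from one elementary observation: a product of $N-1$ sines can be given any prescribed signs on $N$ non-overlapping arcs. The proof needs no determinantal identity and no case distinction by parity.
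\end{abstract}
\maketitle

\section{Introduction}

Let $\bm\mu=(\mu_1,\dots,\mu_r)$ be a system of measures, let $\bm n=(n_1,\dots,n_r)\in\N^r$, where $\N=\{0,1,2,\dots\}$, and put $|\bm n|=n_1+\dots+n_r$. On the real line, $\bm n$ is called normal if exactly one monic polynomial of degree $|\bm n|$ is orthogonal to $1,x,\dots,x^{n_j-1}$ with respect to $\mu_j$ for every $j$. This can fail when $r\ge2$. It does hold for Angelesco systems, whose measures live on separate intervals, and for AT systems, whose densities generate a Chebyshev system. The classical proofs count sign changes, see \cite{NS} or \cite[Ch.~23]{Ismail}.

Multiple orthogonality on the unit circle goes back to M\'inguez and Van Assche \cite{MVA}. We are concerned with the Laurent version due to Kozhan and Vaktn\"as \cite{KV}, in which a branch of $z^{1/2}$ is fixed in advance.

\begin{defn}\label{def:normal}
For a system $\bm\mu$ on the unit circle, the index $\bm n$ is \emph{normal} ($\phi$-normal in \cite{KV}) if exactly one function
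\begin{equation}\label{eq:phi}
\phi_{\bm n}(z)=z^{|\bm n|/2}+\kappa_{|\bm n|/2-1}z^{|\bm n|/2-1}+\dots+\kappa_{-|\bm n|/2}z^{-|\bm n|/2}
\end{equation}
satisfies, for every $j=1,\dots,r$,
\begin{equation}\label{eq:orth}
\int\phi_{\bm n}(z)z^{-k}\,d\mu_j(z)=0,\qquad k=-\tfrac{n_j}2,-\tfrac{n_j}2+1,\dots,\tfrac{n_j}2-1.
\end{equation}
\end{defn}

The main result of \cite{KV} is normality for the circle analogues of Angelesco and AT systems, with no restriction on the parities of the $n_j$. Its proof generalizes the Andr\'eief identity, turns the moment determinant into an $|\bm n|$-fold integral, and determines the phase of the integrand separately for each class. Kuijlaars \cite{Kui} has similar computations on the real line.

We give a shorter proof of this result in full (Theorems~\ref{thm:Ang} and~\ref{thm:AT}). The idea is to look at a linear relation among the conditions \eqref{eq:orth}, that is, at the type~I problem, where the two classes behave in the same way. In both, such a relation cuts the circle into at most $|\bm n|$ arcs and attaches a sign to each. A single product of $|\bm n|-1$ sines matches these signs, and integrating against it contradicts the relation.

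Sign changes have been used on the circle before. As pointed out in \cite{KVZ}, the zero counting of Milovanovi\'c, Stani\'c and Tomovi\'c \cite{MST} for trigonometric multiple orthogonal polynomials essentially settles the AT case when all $n_j$ are even. The work closest to ours is \cite{KVZ} itself. It quotes both normality theorems from \cite{KV}, and then counts the sign changes of type~II paraorthogonal functions on each Angelesco arc \cite[Thm.~4.7]{KVZ}. That count is stated for normal indices, but together with the reduction to self-reciprocal functions in \cite[Prop.~3.3]{KVZ} it can be made into another proof of the Angelesco theorem. It goes through a factorization of these functions and two parity cases, and it does not give the AT theorem.

The ingredients below are therefore not new. Testing against a function with matching signs is classical. Placing its surplus zeros at an endpoint is a familiar device (see, e.g., \cite[Sect.~2]{FLLS}), and the second parity case of \cite[Thm.~4.7]{KVZ} amounts to one such zero. Our contribution is to arrange them so that one lemma covers both classes and all parities, with no factorization and no auxiliary polynomials. We do not recover the integral formulas of \cite{KV} for the moment determinant.

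Section~\ref{s:normality} expresses the failure of normality as a real linear relation, and Section~\ref{s:lemma} proves the sign lemma. Angelesco systems are treated in Section~\ref{s:Ang} and AT systems in Section~\ref{s:AT}. No result from the papers cited above is used in the proofs.

\section{Normality and Trigonometric Polynomials}\label{s:normality}

The branch of the square root is specified by a number $t_0\in\R$. We write $z=e^{i\theta}$ with $\theta\in[t_0,t_0+2\pi)$, put $z^k=e^{ik\theta}$ for $k\in\frac12\Z$, and regard all measures as measures in the variable $\theta$. The index $\bm 0$ is always normal, with $\phi_{\bm 0}=1$.

For $m\in\N$ consider the set of $m$ frequencies
\[
K_m=\bigl\{-\tfrac{m-1}2,-\tfrac{m-1}2+1,\dots,\tfrac{m-1}2\bigr\},\qquad K_0=\varnothing,
\]
and let $\cT_m$ be the space of \emph{real-valued} functions of the form $\sum_{k\in K_m}a_ke^{ik\theta}$. Since $K_m=-K_m$, the real and imaginary parts of any sum of this form belong to $\cT_m$. Multiplying such a sum by $e^{i(m-1)\theta/2}$ gives a polynomial in $e^{i\theta}$ of degree less than $m$. Hence
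\begin{equation}\label{eq:zeros}
\text{a nonzero $u\in\cT_m$ has fewer than $m$ zeros in $[t_0,t_0+2\pi)$.}
\end{equation}

\begin{prop}\label{prop:relation}
If $\bm n$ is not normal, then there are $u_j\in\cT_{n_j}$, $j=1,\dots,r$, not all zero, such that
\begin{equation}\label{eq:relation}
\sum_{j=1}^r\int s\,u_j\,d\mu_j=0\qquad\text{for all } s\in\cT_{|\bm n|}.
\end{equation}
\end{prop}

\begin{proof}
The conditions \eqref{eq:orth} are $|\bm n|$ linear equations for the $|\bm n|$ unknown coefficients in \eqref{eq:phi}. These coefficients multiply $z^{p-1/2}$ with $p\in K_{|\bm n|}$, and the test functions $z^{-k}$ are $z^{q+1/2}$ with $q\in K_{n_j}$. So the matrix of the system has the entry $\int e^{ip\theta}e^{iq\theta}\,d\mu_j$ in row $(j,q)$ and column $p$.

If $\bm n$ is not normal, this square matrix is singular, and a nontrivial combination of its rows vanishes. Call its coefficients $\lambda_{j,q}$. Then the functions $v_j=\sum_{q\in K_{n_j}}\lambda_{j,q}e^{iq\theta}$ are not all zero and satisfy \eqref{eq:relation} in place of the $u_j$. As $s$ and $\mu_j$ are real, so do $(\operatorname{Re}v_j)_{j=1}^r$ and $(\operatorname{Im}v_j)_{j=1}^r$, and one of these two vectors is nonzero.
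\end{proof}

\section{A Sign Lemma}\label{s:lemma}

\begin{lem}\label{lem:sign}
Let $I_1,\dots,I_d$, $d\ge1$, be closed subintervals of $[t_0,t_0+2\pi]$ with pairwise disjoint interiors. For each $j$, let $\sigma_j$ be a finite positive measure on $I_j$ with infinite support, and let $f_j\colon I_j\to\R$ be continuous with fewer than $m_j$ zeros in the interior of $I_j$. If $m_1+\dots+m_d\le N$, then there is $s\in\cT_N$ with
\[
\sum_{j=1}^d\int_{I_j}s\,f_j\,d\sigma_j>0.
\]
\end{lem}

\begin{proof}
The zeros of $f_j$ cut the interior of $I_j$ into at most $m_j$ open intervals. List all of these from left to right as $(a_1,b_1),\dots,(a_M,b_M)$, so that $M\le N$. On $(a_l,b_l)$ the corresponding $f_j$ has a constant sign $\varepsilon_l=\pm1$. Define
\begin{equation}\label{eq:s}
s(\theta)=\varepsilon_1\prod_{l=1}^{N-1}\sin\frac{c_l-\theta}2,
\qquad
c_l=\begin{cases}
b_l,&\text{if } l<M \text{ and } \varepsilon_{l+1}\ne\varepsilon_l,\\
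t_0+2\pi,&\text{otherwise.}
\end{cases}
\end{equation}
Each of the $N-1$ factors is a real-valued combination of $e^{i\theta/2}$ and $e^{-i\theta/2}$, so $s\in\cT_N$.

Let $\theta\in(a_k,b_k)$. Since $|c_l-\theta|<2\pi$, the $l$-th factor has the sign of $c_l-\theta$. It is therefore negative if $l<k$ and $\varepsilon_{l+1}\ne\varepsilon_l$, and positive otherwise. Hence $s(\theta)$ has the sign $\varepsilon_k$.

Thus $sf_j>0$ on $I_j$ outside a finite set, and $sf_j\ge0$ on all of $I_j$ by continuity. As $\sigma_j$ has infinite support, every integral in the sum is positive.
\end{proof}

\section{Angelesco Systems}\label{s:Ang}

\begin{defn}\label{def:Ang}
Probability measures $\mu_1,\dots,\mu_r$ on the unit circle form an \emph{Angelesco system} if their supports are infinite and are contained in closed arcs $\Gamma_1,\dots,\Gamma_r$, any two of which meet at most at endpoints.
\end{defn}

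After relabeling and enlarging the arcs, we may write
\[
\Gamma_j=\{e^{i\theta}:t_{j-1}\le\theta\le t_j\},\qquad t_0<t_1<\dots<t_r=t_0+2\pi.
\]
We keep the conventions of \cite{KV}: the square root is defined by such a $t_0$, and $\mu_r$ has no atom at $e^{it_0}$ (for an atom, see Remark~\ref{rem:atom}). In the variable $\theta$, each $\mu_j$ is then a measure on $[t_{j-1},t_j]$.

\begin{thm}[{\cite[Thm.~4.3]{KV}}]\label{thm:Ang}
If $\bm\mu$ is an Angelesco system, then all $\bm n\in\N^r$ are normal.
\end{thm}

\begin{proof}
Suppose $\bm n$ is not normal. Take $u_1,\dots,u_r$ from Proposition~\ref{prop:relation} and discard those that are zero. By \eqref{eq:zeros}, each remaining $u_j$ has fewer than $n_j$ zeros in $(t_{j-1},t_j)$. Lemma~\ref{lem:sign}, with $I_j=[t_{j-1},t_j]$, $f_j=u_j$, $\sigma_j=\mu_j$, $m_j=n_j$ and $N=|\bm n|$, contradicts \eqref{eq:relation}.
\end{proof}

\begin{rem}\label{rem:atom}
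Neighboring measures may both have an atom at their common endpoint. If $\mu_r$ has an atom at $e^{it_0}$, then \cite[Rem.~4.5]{KV} assigns it the argument $t_0+2\pi$ in the integrals against $\mu_r$. With this convention $\mu_r$ is still a measure on $[t_{r-1},t_r]$, and the proofs above apply unchanged.
\end{rem}

\begin{rem}
The branch cut cannot be placed arbitrarily. Let $\mu_1$ and $\mu_2$ be normalized arc length on two short arcs centered at $1$ and $-1$, and take $t_0=0$. Both measures are invariant under $\theta\mapsto2\pi-\theta$, so $\int\cos\frac\theta2\,d\mu_j=0$ for $j=1,2$. For $\bm n=(1,1)$, the two columns of the matrix in the proof of Proposition~\ref{prop:relation} then add up to zero, and $\bm n$ is not normal.
\end{rem}

\section{AT Systems}\label{s:AT}

Continuous real functions $g_1,\dots,g_N$ form a \emph{Chebyshev system} on $[\alpha,\beta]$ if the matrix $(g_k(x_l))_{k,l=1}^N$ is invertible for all distinct $x_1,\dots,x_N\in[\alpha,\beta]$. In other words, every nontrivial real combination of them has fewer than $N$ zeros in $[\alpha,\beta]$.

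For a real function $w$, let $\Trig_m(w)$ be the list of the $m$ functions\footnote{For odd $m$, the entry with $k=0$ is $w$. It is misprinted as $1$ in \cite{KV}; the proof there uses $w$, as does the definition in \cite{KNik}.}
\[
w(\theta)\cos k\theta\quad(k\in K_m,\ k\ge0),\qquad w(\theta)\sin k\theta\quad(k\in K_m,\ k>0).
\]
Their real span is $w\,\cT_m$.

\begin{defn}\label{def:AT}
Let $0<\beta-\alpha\le2\pi$, let $\mu$ be a probability measure with infinite support in the arc $\{e^{i\theta}:\alpha\le\theta\le\beta\}$, and let $d\mu_j=w_j(\theta)\,d\mu$ for $j=1,\dots,r$. Then $\bm\mu$ is an \emph{AT system for $\bm n$} if the $|\bm n|$ functions in $\Trig_{n_1}(w_1),\dots,\Trig_{n_r}(w_r)$ form a Chebyshev system on $[\alpha,\beta]$.
\end{defn}

As in \cite{KV}, the square root is defined by $t_0=\alpha$.

\begin{thm}[{\cite[Thm.~5.2]{KV}}]\label{thm:AT}
If $\bm\mu$ is an AT system for $\bm n$, then $\bm n$ is normal.
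\end{thm}

\begin{proof}
Suppose not, and take $u_1,\dots,u_r$ from Proposition~\ref{prop:relation}. The function $f=\sum_ju_jw_j$ is a nontrivial real combination of the Chebyshev system, so it is continuous and has fewer than $|\bm n|$ zeros in $[\alpha,\beta]$. The left-hand side of \eqref{eq:relation} equals $\int sf\,d\mu$. Lemma~\ref{lem:sign}, with $d=1$, $I_1=[\alpha,\beta]$, $f_1=f$, $\sigma_1=\mu$ and $m_1=N=|\bm n|$, contradicts \eqref{eq:relation}.
\end{proof}

\begin{rem}
The two classes can be mixed at no cost. Split $\{1,\dots,r\}$ into groups $G_1,\dots,G_d$, and let $I_1,\dots,I_d\subseteq[t_0,t_0+2\pi]$ be closed intervals with disjoint interiors. Suppose that, in the variable $\theta$, the measures in $G_l$ form an AT system on $I_l$ for the index $(n_j)_{j\in G_l}$. Then $\bm n$ is normal. Indeed, apply Lemma~\ref{lem:sign} with $f_l=\sum_{j\in G_l}u_jw_j$ and $m_l=\sum_{j\in G_l}n_j$, omitting the groups in which every $u_j$ is zero.
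\end{rem}

\end{document}
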